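\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\You}{\mathsf{Y}}
\newcommand{\Youu}{\mathsf{Y}^{\mathrm{u}}}
\newcommand{\Youmu}{\mathsf{Y}^{\mathrm{mu}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
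\newtheorem{example}[theorem]{Example}

\title{On Lefschetz decompositions for Grassmannians via single exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fonarev's theorems on Lefschetz decompositions of the derived category of a Grassmannian. His two collections and Kapranov's collection all arise by minimizing a linear form on Young diagrams. One rearrangement inequality shows that every such collection is exceptional. Varying the form connects any two of them by exchanges of a single bundle, and such exchanges preserve fullness. No resolutions are needed. The same argument proves Fonarev's conjecture that the smaller of his collections is full.
\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection describes the derived category of a variety by finitely many objects. Checking that a collection is exceptional is a computation of cohomology. Checking that it is full usually means resolving a known set of generators by its members, and this tends to be the harder task.

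Let $X=\Gr(k,V)$ be the Grassmannian of $k$-planes in an $n$-dimensional vector space over a field $\kk$ of characteristic zero, where $0<k<n$. Let $\CU$ be its tautological bundle, and put $\CO_X(1)=\det\CU^*$. M.\,Kapranov~\cite{Kapranov} found the full exceptional collection
\[
\D^b(X)=\left<\Sigma^\lambda\CU^*\mid\lambda\in\You_{n,k}\right>,
\]
where $\You_{n,k}$ consists of the Young diagrams with at most $k$ rows and at most $n-k$ columns. Homological projective duality~\cite{KuznDual} calls for Lefschetz decompositions with a small first block, and the first block of Kapranov's collection is large.

A.\,Fonarev~\cite{Fonarev} considered two chains of subcategories, $\CB_i$ and $\CA_i$, whose first blocks are indexed by upper triangular and by minimal upper triangular diagrams respectively. Both extend A.\,Kuznetsov's decomposition for $k=2$~\cite{KuznExc}. The main results of~\cite{Fonarev} say that the $\CB_i$ form a Lefschetz decomposition of $\D^b(X)$ and that the $\CA_i(i)$ are semi-orthogonal. As reported there, C.\,Brav and H.\,Thomas independently found the $\CB_i(i)$ and their semi-orthogonality. Fonarev conjectured that the $\CA_i(i)$ generate $\D^b(X)$ as well. This was known for coprime $k$ and $n$, for $k=2$, and, by work of A.\,Kuznetsov and M.\,Smirnov~\cite{KS}, for $k=3$. We know of no earlier proof in general. See~\cite{Survey} for a survey.

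The proof of fullness in~\cite{Fonarev} extracts exact ``staircase'' complexes from Kapranov's spectral sequence, substitutes them into one another repeatedly, and controls the resulting twists by several statistics of lattice paths. Semi-orthogonality of the $\CA_i(i)$ takes a separate case analysis of concatenated diagrams.

We replace all of this by one argument, which also proves the conjecture. We sort diagrams into $\binom nk$ classes and choose in each class a diagram that minimizes a linear form $w$. For $w$ in a certain convex cone the result is an exceptional collection, \emph{however ties are broken}. An exceptional collection that differs from a full one in a single object is full. So fullness is locally constant in $w$, and therefore constant. One value of $w$ gives Kapranov's collection, and two others give Fonarev's.

The proof relies on the Borel--Bott--Weil theorem, the Littlewood--Richardson rule, Kapranov's theorem and the existence of mutations. It uses no result of~\cite{Fonarev}, although our computation of $\Ext$ groups starts in the same way as the one there. Other ingredients also have precedents. The operation defining our classes is a variant of Fonarev's cyclic shift, and is the removal of an $n$-rim hook familiar from quantum Schubert calculus~\cite{BCF}. Moving a cost vector across walls is the idea behind the secondary fan~\cite{GKZ}, and sets of generating bundles that vary with a real parameter are common in the theory of windows~\cite{HLS}. For $\Gr(3,5)$, strong collections are obtained from Kapranov's by explicit mutations in~\cite{DHKR}.

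Section~\ref{sec:prelim} collects the classical facts. Section~\ref{sec:comb} describes Fonarev's diagrams as solutions of minimization problems. Section~\ref{sec:main} contains the statements and the proof of semi-orthogonality, and Section~\ref{sec:full} the proof of fullness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lefschetz decompositions and mutations}\label{sub:mut}

Angle brackets denote the strictly full triangulated subcategory generated by their contents. A sequence $(E_1,\dots,E_N)$ in $\D^b(X)$ is \textbf{exceptional} if $\Ext^\bullet(E_i,E_i)=\kk$ for all $i$ and $\Ext^\bullet(E_i,E_j)=0$ for $i>j$. It is \textbf{strong} if all $\Ext$ groups between its members lie in degree $0$, and \textbf{full} if it generates $\D^b(X)$.

Triangulated subcategories $\CB_0\supset\dots\supset\CB_{n-1}$ form a \textbf{Lefschetz decomposition} if the $\CB_i(i)$ generate $\D^b(X)$ and $\Hom(\CB_i(i),\CB_j(j))=0$ for $i>j$. If moreover $\CB_i=\left<E_j\mid i<s(j)\right>$ for an exceptional collection $(E_j)$ and positive integers $s(j)$, then $(E_j)$ is a \textbf{Lefschetz basis} with \textbf{support function} $s$.

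We use two standard facts about an exceptional collection $(E_1,\dots,E_N)$ in $\D^b(X)$, see~\cite{Bondal}.
\begin{itemize}
\item[(M1)] For each $i$ there is an object $G$, the left mutation of $E_i$ through its predecessors, such that $(G,E_1,\dots,E_{i-1},E_{i+1},\dots,E_N)$ is exceptional and generates $\left<E_1,\dots,E_N\right>$.
\item[(M2)] If the collection is full, then any object $T$ with $\Ext^\bullet(E_j,T)=0$ for all $j\geq2$ is a direct sum of shifts of $E_1$.
\end{itemize}

\subsection{Borel--Bott--Weil theorem and Littlewood--Richardson rule}

A \textbf{weight} is a nonincreasing sequence $\alpha\in\ZZ^k$. Nonnegative weights are identified with Young diagrams. We put $|\alpha|=\sum\alpha_i$ and $\alpha(t)=(\alpha_1+t,\dots,\alpha_k+t)$, and write $\alpha\preceq\beta$ if $\alpha_i\leq\beta_i$ for all $i$. Let $\Sigma^\alpha$ be the irreducible representation of $\GL_k$ with highest weight $\alpha$. The associated bundles satisfy $\Sigma^{\alpha(t)}\CU^*\simeq\Sigma^\alpha\CU^*(t)$.

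For a weight $\gamma$ consider the sequence
\[
(\gamma_1+n,\ \gamma_2+n-1,\ \dots,\ \gamma_k+n-k+1,\ n-k,\ \dots,\ 1).
\]
By the Borel--Bott--Weil theorem~\cite{Bott}, the cohomology of $\Sigma^\gamma\CU^*$ vanishes if two terms coincide. Otherwise it is concentrated in one degree, the length of the permutation that makes the sequence decreasing. If the terms are distinct, then for some $0\leq p\leq k$ the first $k-p$ of them exceed $n-k$ and the next $p$ are nonpositive. Thus $H^q(X,\Sigma^\gamma\CU^*)\neq0$ implies that for some $0\leq p\leq k$
\begin{equation}\label{eq:bott}
q=p(n-k),\qquad \gamma_{k-p}\geq-p,\qquad \gamma_{k-p+1}\leq-(n-k)-p,
\end{equation}
where a condition on $\gamma_0$ or $\gamma_{k+1}$ is to be omitted.

From the Littlewood--Richardson rule we need only Weyl's classical inequalities (see~\cite{Fulton}). We recall their proof.

\begin{lemma}\label{lm:weyl}
Let $\Sigma^\beta$ be a summand of $\Sigma^\alpha\otimes\Sigma^\gamma$. Then
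\[
\beta_{i+j-1}\leq\alpha_i+\gamma_j\qquad\text{and}\qquad\beta_{i+j-k}\geq\alpha_i+\gamma_j,
\]
each inequality holding whenever its three indices lie between $1$ and $k$.
\end{lemma}

\begin{proof}
The second inequality is the first one for the dual representations. For the first, twist $\alpha$ and $\gamma$ to make them nonnegative, and take a Littlewood--Richardson tableau on $\beta/\alpha$ with content $\gamma$. A box in row $i+j-1$ to the right of column $\alpha_i$ has at least $j-1$ boxes of the tableau above it, so its entry is at least $j$. Let $m_s$ and $N_s$ count the entries $s$ in this row and in the rows above it. The lattice word condition gives $m_{s+1}\leq N_s-N_{s+1}$. Hence $\beta_{i+j-1}-\alpha_i\leq\sum_{s\geq j}m_s\leq m_j+N_j\leq\gamma_j$.
\end{proof}

\subsection{Kapranov's exceptional collection}

All our collections will inherit fullness from the following one.

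\begin{theorem}[\cite{Kapranov}]\label{thm:kapranov}
The bundles $\Sigma^\lambda\CU^*$ with $\lambda\in\You_{n,k}$, in any order refining $\preceq$, form a full exceptional collection in $\D^b(X)$.
\end{theorem}

\section{Combinatorics of Young diagrams}\label{sec:comb}

\subsection{Group actions on weights}

Call a weight $\alpha$ \textbf{narrow} if $\alpha_1-\alpha_k\leq n-k$. In that case
\[
R\alpha=\bigl(\alpha_2-1,\ \dots,\ \alpha_k-1,\ \alpha_1-(n-k)-1\bigr)
\]
is again a narrow weight. For $0\leq p\leq k$ we have
\begin{equation}\label{eq:R}
(R^p\alpha)_i=\begin{cases}
\alpha_{i+p}-p, & i\leq k-p,\\
\alpha_{i+p-k}-(n-k)-p, & i>k-p.
\end{cases}
\end{equation}
In particular $R^k\alpha=\alpha(-n)$, so $R$ is a bijection of the set of narrow weights. It commutes with twists and strictly decreases every entry. We call its orbits \textbf{classes}, and write $\alpha\sim\beta$ for weights in the same class.

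The weight $R\alpha$ has a negative entry exactly when $\alpha_1\leq n-k$. Therefore \emph{every class contains exactly one element of $\You_{n,k}$, namely its smallest nonnegative member.}

The \textbf{cyclic action} of $\ZZ/n\ZZ$ on $\You_{n,k}$ is generated by the map $\lambda\mapsto\lambda'$, where $\lambda'=\lambda(1)$ if $\lambda_1<n-k$, and $\lambda'=(\lambda_2,\dots,\lambda_k,0)=R(\lambda(1))$ otherwise. Write $\lambda^{(d)}$ for the $d$-th iterate and $o(\lambda)$ for the size of the orbit of $\lambda$. Since $\lambda'\sim\lambda(1)$ in both cases, for $\lambda,\mu\in\You_{n,k}$ we get
\begin{equation}\label{eq:cyclic}
\lambda(t)\sim\mu(s)\iff\mu=\lambda^{(t-s)}.
\end{equation}

\subsection{Upper triangular diagrams as minimizers}

\begin{definition}[\cite{Fonarev}]
A diagram $\lambda\in\You_{n,k}$ is \textbf{upper triangular} if
\begin{equation}\label{eq:upper}
k\lambda_p\leq(n-k)(k-p)\qquad\text{for }1\leq p\leq k.
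\end{equation}
This forces $\lambda_k=0$, so equality holds for $p=k$. Put $r(\lambda)=pn/k$ for the least $p\geq1$ at which equality holds. An upper triangular diagram is \textbf{minimal} if it is lexicographically first among the upper triangular diagrams of its cyclic orbit. These two kinds of diagrams form the sets $\Youu_{n,k}\supset\Youmu_{n,k}$.
\end{definition}

The boundary path of $\lambda$ runs from the upper right corner of the rectangle to the end of row $p$ in
\[
d_p=n-k+p-\lambda_p
\]
steps, and equality in~\eqref{eq:upper} means that $d_p=pn/k$. So $r(\lambda)$ is the length of the path up to its first return to the diagonal, which is how it is defined in~\cite{Fonarev}.

The \textbf{shape} of a narrow weight $\alpha$ is the diagram $\bar\alpha=\alpha(-\alpha_k)\in\You_{n,k}$.

\begin{lemma}\label{lm:min}
Let $\alpha=\lambda(t)$ be a nonnegative narrow weight of shape $\lambda$. Order tuples lexicographically. Among the nonnegative members of its class,
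\begin{enumerate}
\item $\alpha$ minimizes $(|\bar\alpha|,\alpha_k)$ if and only if $\lambda\in\Youu_{n,k}$ and $t<r(\lambda)$;
\item $\alpha$ minimizes $(|\bar\alpha|,\bar\alpha_1,\dots,\bar\alpha_{k-1},\alpha_k)$ if and only if $\lambda\in\Youmu_{n,k}$ and $t<o(\lambda)$.
\end{enumerate}
In both cases the minimizer is unique.
\end{lemma}

\begin{proof}
Members of a class have distinct last entries, which gives uniqueness. As $R^k$ is the twist by $-n$, shapes repeat along a class with period $k$, and each of them is the shape of a nonnegative member. For $1\leq p\leq k$ the weight $R^p\alpha$ has sum $|\alpha|-pn$ and last entry $t-d_p$. Hence
\[
|\overline{R^p\alpha}|-|\lambda|=kd_p-pn=(n-k)(k-p)-k\lambda_p.
\]
So a shape is upper triangular exactly when it has the fewest boxes among the shapes in the class. If $\lambda$ is such a shape, then the first of $R\alpha,R^2\alpha,\dots$ whose shape has $|\lambda|$ boxes has last entry $t-r(\lambda)$. Thus $\alpha$ is the minimizer in~(1) exactly when this number is negative.

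By~\eqref{eq:cyclic}, the shapes in the class are the diagrams with empty last row in the cyclic orbit of $\lambda$. So the shape of the minimizer in~(2) is the minimal upper triangular diagram of that orbit. By~\eqref{eq:cyclic} again, the members of shape $\lambda$ are the $\lambda(s)$ with $s\equiv t\pmod{o(\lambda)}$. This proves~(2).
\end{proof}

\section{Lefschetz decompositions for Grassmannians}\label{sec:main}

\subsection{Statement of the main result}

For $0\leq i\leq n-1$ put
\[
\CB_i=\left<\Sigma^\lambda\CU^*\mid\lambda\in\Youu_{n,k},\ i<r(\lambda)\right>,\qquad
\CA_i=\left<\Sigma^\lambda\CU^*\mid\lambda\in\Youmu_{n,k},\ i<o(\lambda)\right>.
\]

\begin{theorem}\label{thm:main}
There are Lefschetz decompositions
\[
\D^b(X)=\left<\CB_0,\CB_1(1),\dots,\CB_{n-1}(n-1)\right>
=\left<\CA_0,\CA_1(1),\dots,\CA_{n-1}(n-1)\right>.
\]
The first has the Lefschetz basis $(\Sigma^\lambda\CU^*\mid\lambda\in\Youu_{n,k})$ with support function $r$. The second has the Lefschetz basis $(\Sigma^\lambda\CU^*\mid\lambda\in\Youmu_{n,k})$ with support function $o$.
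\end{theorem}

This comprises Theorems~4.1 and~4.3 and Conjecture~4.4 of~\cite{Fonarev}. We deduce it from a statement about linear forms. Consider the convex cone
\[
\Omega=\{w\in\RR^k\mid w_1>\dots>w_k,\ \ w_1+\dots+w_k>0\}.
\]
For $w\in\Omega$ we call $w\cdot\alpha=\sum w_i\alpha_i$ the \textbf{cost} of $\alpha$.

\begin{definition}
A \textbf{$w$-optimal set} is obtained by choosing in every class one nonnegative member whose cost is least among the nonnegative members of that class.
\end{definition}

The weight $R^k\alpha=\alpha(-n)$ costs less than $\alpha$. So the least cost in each class is attained, and it is attained only in the finite set
\[
F=\{\alpha\text{ narrow}\mid0\leq\alpha_k<n\},
\]
which does not depend on $w$.

\begin{theorem}\label{thm:optimal}
Let $w\in\Omega$ and let $S$ be a $w$-optimal set. The bundles $\Sigma^\alpha\CU^*$ with $\alpha\in S$, in any order refining $\preceq$, form a full strong exceptional collection in $\D^b(X)$.
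\end{theorem}

\begin{example}
For $\Gr(2,4)$ take $w=(1,-c)$ with $-1<c<1$. When $c<1/3$, the optimal set gives Kapranov's collection. At $c=1/3$ the weights $(2,0)\sim(3,3)$ tie. When $c>1/3$, the bundle $S^2\CU^*$ is replaced by $\CO_X(3)$, and we obtain Kuznetsov's collection
\[
\bigl(\CO_X,\ \CU^*,\ \CO_X(1),\ \CU^*(1),\ \CO_X(2),\ \CO_X(3)\bigr).
\]
\end{example}

\begin{proof}[Deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:optimal}]
Since $\bar\alpha_i=\alpha_i-\alpha_k$, for $0<\eps<1$ the formulas
\[
w^{\CB}\cdot\alpha=|\bar\alpha|+\eps\alpha_k+\sum_{i<k}\eps^{i+1}\bar\alpha_i,\qquad
w^{\CA}\cdot\alpha=|\bar\alpha|+\sum_{i<k}\eps^{i}\bar\alpha_i+\eps^k\alpha_k
\]
define linear forms. In each form the first $k-1$ coefficients exceed $1$ and strictly decrease. The sum of all coefficients is the value at $(1,\dots,1)$, which is $\eps$ or $\eps^k$. So the sum is positive and the last coefficient is less than $1$. Hence both forms lie in $\Omega$.

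For small $\eps$, minimizing these forms on a subset of the finite set $F$ minimizes the corresponding tuples of Lemma~\ref{lm:min}. Their optimal sets are therefore
\[
\{\lambda(t)\mid\lambda\in\Youu_{n,k},\ 0\leq t<r(\lambda)\}\quad\text{and}\quad
\{\lambda(t)\mid\lambda\in\Youmu_{n,k},\ 0\leq t<o(\lambda)\}.
\]
Order each set first by the last entry $t$ and then lexicographically. This order refines $\preceq$, so we get two full exceptional collections. The bundles with a given $t$ generate $\CB_t(t)$ and $\CA_t(t)$ respectively, and those with $t=0$ are the asserted bases. The blocks are nested by definition.
\end{proof}

\subsection{Semi-orthogonality}

The next proposition proves all of Theorem~\ref{thm:optimal} except fullness. Note that $w$ need not be generic.

\begin{proposition}\label{prop:exc}
Let $w\in\Omega$, and let $\alpha$ and $\beta$ lie in a $w$-optimal set $S$. Then $\Ext^q(\Sigma^\alpha\CU^*,\Sigma^\beta\CU^*)=0$ unless $q=0$ and $\alpha\preceq\beta$. Moreover, $\Hom(\Sigma^\alpha\CU^*,\Sigma^\alpha\CU^*)=\kk$.
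\end{proposition}

\begin{proof}
The group in question is the sum of the $H^q(X,\Sigma^\gamma\CU^*)$ over the irreducible summands $\Sigma^\gamma$ of $(\Sigma^\alpha)^*\otimes\Sigma^\beta$. Take a summand with nonzero contribution, and let $p$ be as in~\eqref{eq:bott}. Since $\Sigma^\beta$ is a summand of $\Sigma^\alpha\otimes\Sigma^\gamma$, Lemma~\ref{lm:weyl} gives
\begin{align*}
\beta_i&\geq\alpha_{i+p}+\gamma_{k-p}\geq\alpha_{i+p}-p&&\text{for }i\leq k-p,\\
\beta_i&\leq\alpha_{i+p-k}+\gamma_{k-p+1}\leq\alpha_{i+p-k}-(n-k)-p&&\text{for }i>k-p.
\end{align*}
By~\eqref{eq:R}, this says that the vector $\delta=\beta-R^p\alpha$ satisfies
\begin{equation}\label{eq:signs}
\delta_i\geq0\quad\text{for }i\leq k-p,\qquad\delta_i\leq0\quad\text{for }i>k-p.
\end{equation}

We claim that $p=0$. If $p=k$, then $\beta_k\leq\alpha_k-n$, which is impossible for $\alpha,\beta\in F$. Suppose that $0<p<k$. The weight $R^p\alpha$ is nonnegative, because its last entry is at least $\beta_k$. The weight $R^{-p}\beta\succeq\beta$ is nonnegative too. By optimality, these weights cost at least as much as $\alpha$ and $\beta$ respectively. Applying~\eqref{eq:R} to $R^{-p}\beta$ and to $\alpha$ and subtracting, we find
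\[
R^{-p}\beta-\alpha=(\delta_{k-p+1},\dots,\delta_k,\delta_1,\dots,\delta_{k-p}).
\]
Therefore
\begin{align*}
0&\geq w\cdot(\alpha-R^p\alpha)+w\cdot(\beta-R^{-p}\beta)
=w\cdot\delta-w\cdot(R^{-p}\beta-\alpha)\\
&=\sum_{i\leq k-p}(w_i-w_{i+p})\,\delta_i+\sum_{i>k-p}(w_{i+p-k}-w_i)\,(-\delta_i).
\end{align*}
All the differences of entries of $w$ in the last line are positive, so~\eqref{eq:signs} forces $\delta=0$. Then $S$ contains two different members $\alpha$ and $\beta=R^p\alpha$ of one class, a contradiction.

Thus $p=0$. It follows that $q=0$, that $\alpha\preceq\beta$ by~\eqref{eq:signs}, and that $\gamma$ is nonnegative by~\eqref{eq:bott}. If $\alpha=\beta$, then $|\gamma|=0$, so $\gamma=0$. By Schur's lemma this summand occurs once, and it contributes $H^0(X,\CO_X)=\kk$.
\end{proof}

\section{Fullness}\label{sec:full}

\subsection{Exchanging one object}

The following is a standard consequence of the theory of mutations.

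\begin{lemma}\label{lm:exchange}
Suppose that two exceptional collections of length $N$ in $\D^b(X)$ have $N-1$ objects in common, in any positions. If one collection is full, then so is the other.
\end{lemma}

\begin{proof}
Let $\CC$ be generated by the common objects. In each collection, mutate the remaining object to the front by~(M1). We obtain exceptional objects $G$ and $G'$ with $\Ext^\bullet(\CC,G)=\Ext^\bullet(\CC,G')=0$, and the two collections generate $\left<G,\CC\right>$ and $\left<G',\CC\right>$. If the first is full, then $G'$ is a direct sum of shifts of $G$ by~(M2). As $\Hom(G',G')=\kk$, there is exactly one summand. Hence $\left<G',\CC\right>=\left<G,\CC\right>=\D^b(X)$.
\end{proof}

\subsection{Varying the linear form}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Proposition~\ref{prop:exc}, every optimal set gives a strong exceptional collection. Call $w\in\Omega$ \emph{good} if some $w$-optimal set gives a full one. We can pass from any $w$-optimal set to any other by changing the choice in one class at a time, and all intermediate sets are $w$-optimal. So, by Lemma~\ref{lm:exchange}, if $w$ is good then every $w$-optimal set gives a full collection. It remains to show that every $w$ is good.

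Fix $w\in\Omega$. The finitely many strict inequalities $w\cdot\alpha<w\cdot\beta$ that hold between elements of $F$ remain true for all $w'$ in a neighborhood of $w$ in $\Omega$. For such $w'$, every $w'$-optimal set is also $w$-optimal, so $w'$ is good if and only if $w$ is. Since $\Omega$ is connected, either all its points are good or none is.

Finally, take $w=(k,k-1,\dots,1)$. Its entries are positive, so in each class the cheapest nonnegative member is the smallest one. The $w$-optimal set is thus $\You_{n,k}$, and $w$ is good by Theorem~\ref{thm:kapranov}.
\end{proof}

\begin{remark}
For prime $k$, Kuznetsov and Smirnov~\cite{KS} proved that the residual category of the decomposition $\CA_i$ is generated by a completely orthogonal exceptional collection, assuming that the $\CA_i(i)$ generate $\D^b(X)$. Theorem~\ref{thm:main} removes this assumption. We do not address the further conjecture that this decomposition is minimal~\cite[Conjecture~4.6]{Fonarev}.
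\end{remark}

\begin{thebibliography}{99}

\bibitem{BCF}
A.~Bertram, I.~Ciocan-Fontanine, W.~Fulton, \emph{Quantum multiplication of Schur polynomials}, J. Algebra \textbf{219} (1999), 728--746.

\bibitem{Bondal}
A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem{Bott}
R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957), 203--248.

\bibitem{DHKR}
W.~Donovan, W.~Hara, M.~Kapustka, M.~Rampazzo, \emph{Window categories for a simple $9$-fold flop of Grassmannian type}, arXiv:2510.06184.

\bibitem{Fonarev}
A.~Fonarev, \emph{On minimal Lefschetz decompositions for Grassmannians}, arXiv:1108.2292; published version in Izv. Math. \textbf{77} (2013), 1044--1065. Statement numbers refer to the preprint.

\bibitem{Survey}
A.~Fonarev, \emph{Derived categories of Grassmannians: a survey}, Russian Math. Surveys \textbf{79} (2024), no.~5; arXiv:2407.07455.

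\bibitem{Fulton}
W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem{GKZ}
I.~Gelfand, M.~Kapranov, A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{HLS}
D.~Halpern-Leistner, S.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773.

\bibitem{Kapranov}
M.~Kapranov, \emph{On the derived category of coherent sheaves on Grassmann manifolds}, Math. USSR-Izv. \textbf{24} (1985), 183--192.

\bibitem{KuznDual}
A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 157--220.

\bibitem{KuznExc}
A.~Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines}, Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 155--182.

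\bibitem{KS}
A.~Kuznetsov, M.~Smirnov, \emph{On residual categories for Grassmannians}, Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 617--641; arXiv:1802.08097.

\end{thebibliography}

\end{document}
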